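\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Uniqueness for the recovery of an elastic medium from one wave with an arbitrary time-dependent source}
\author{Claude}
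\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent Lam\'e system in $\R^3$ when the medium and the source are both unknown. The source may be any distribution with compact support in space and time. For a generic smooth medium, and for every source outside an explicit countable union of hyperplanes, we prove that the displacement recorded in any exterior open set, after any given time, determines the density and both Lam\'e coefficients. Uniqueness holds among all smooth media and all sources, with no condition on the rays. Sources with separated variables are recovered together with the medium. We show that this single record determines the Dirichlet-to-Neumann map at every frequency, and we conclude by a recent uniqueness theorem for that map. The same method determines a generic anisotropic acoustic medium up to a change of variables.

\vspace{.2in}\noindent{\bf Keywords:} Linear elasticity, passive measurement, time-dependent source, resonances, uniqueness.
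\end{abstract}

\section{Introduction}
\subsection{Statement of the problem}
Let $B_r=\{x\in\R^3:|x|<r\}$, fix $R>0$ and write $B=B_R$. A force $F$ produces the displacement $U$ given by
\begin{equation}\label{eq}
\rho\,\partial_t^2U-\cL U=F\quad\text{in }\R^3\times\R,\qquad U=0\quad\text{for }t\ll0,
\end{equation}
where
$$\cL U=\Div\sigma(U),\qquad \sigma(U)=\lambda(\Div U)I+2\mu E(U),\qquad E(U)=\tfrac12(\nabla U+\nabla U^T).$$
A \emph{medium} is a triple $m=(\rho,\lambda,\mu)$ of real $C^\infty$ functions on $\R^3$ which satisfy
$$\rho>0,\qquad\mu>0,\qquad3\lambda+2\mu>0$$
and are equal to given constants $(\rho_0,\lambda_0,\mu_0)$ outside $B$. The set $\cM$ of media carries the $C^\infty$ topology. A \emph{source} is any $\R^3$-valued distribution with compact support contained in $\overline B\times\R$.

Exterior measurements cannot determine a general source, because one can add $(\rho\partial_t^2-\cL)W$ to $F$ for any $W\in C_0^\infty(B\times\R)^3$. We ask whether they can nevertheless determine the medium.

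\medskip\noindent\textbf{Inverse Problem} (IP): Let $\omega\subset\R^3\setminus\overline B$ be open and nonempty, and let $T_0\in\R$. Determine $m$ from $U|_{\omega\times(T_0,\infty)}$, with $F$ unknown.

\subsection{Motivations}
A seismic record depends on two unknown objects, the earthquake and the ground. Uniqueness theorems usually separate them by assuming that one is known, or that the source has a special form. A real rupture, however, spreads in space and time in a way that is not known beforehand. The late part of a record, called the coda, is widely used as a probe of the medium (see for instance \cite{CP}). Problem (IP) asks whether the coda of one event contains the whole medium, with no model for the event.

\subsection{Known results}
The starting point of this work is the paper of Hu and Kian \cite{HK}, which follows \cite{BHKY}. In a known medium they recover $h$ in a source $f(t)h(x)$ with $f$ known. In a known homogeneous medium they recover $f$ in a source $g(x_3)f(x_1,x_2,t)$ with $g$ known.

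The recovery of both a medium and a source has been studied mainly for the scalar wave equation with an unknown initial state. The linearized problem is unstable \cite{SU}. Uniqueness is known under structural conditions: harmonicity or independence of one variable \cite{LU,KM}, monotonicity \cite{KU}, piecewise constant speeds \cite{KL}, or a relation between speed and source \cite{Mo}. One-dimensional problems are treated in \cite{Fe}. Feizmohammadi and Krupchyk \cite{FK} obtain generic uniqueness of a potential and a source on a known closed manifold, under geometric conditions on the observation set. For elasticity, the closest result is that of Gao, Liu and Liu \cite{GLL}. They take known constant Lam\'e coefficients, and recover a density and initial states having prescribed profiles in one direction. We know of no published result on (IP) for general space-time sources.

With active measurements much more is known. The static problem for smooth $\lambda,\mu$ was solved in \cite{OAI} and in \cite{DD}. We use the following result of Diao, Dong, Durdiev and Zhou. If $k^2$ is not a Dirichlet eigenvalue of $-\rho^{-1}\cL$ in $B$, let $\Lambda_m(k)$ be the map $u|_{\partial B}\mapsto\cT u:=\sigma(u)\nu|_{\partial B}$, where $\cL u+k^2\rho u=0$ in $B$ and $\nu$ is the outer normal.

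\begin{thmA}[{\cite[Theorem 1.1]{DDDZ}}]
Let $m,m'\in\cM$ and let $k>0$ be such that $k^2$ is a Dirichlet eigenvalue for neither medium. If $\Lambda_m(k)=\Lambda_{m'}(k)$, then $m=m'$.
\end{thmA}

Our proof goes through resonances, for which we refer to \cite{DZ}. Inverse resonance problems are well developed in one dimension \cite{Ko}. Completeness of resonant states is known for simple resonators and is often assumed for others; see the review \cite{Sa}.

\subsection{Main results}
Dots and brackets are bilinear throughout. Put $P(k)=-\cL-k^2\rho$. The resolvent $\cR(k)=P(k)^{-1}$, defined for $\im k>0$, continues meromorphically to $\C$ as a map $L^2_{\rm comp}\to H^2_{\rm loc}$. Its poles $k_j$, the \emph{resonances}, lie in $\im k<0$ (Section \ref{sec:res}). A resonance is \emph{simple} if, near $k_j$,
$$\cR(k)=\frac{u_j\otimes u_j}{k-k_j}+\text{a holomorphic term}.$$
The \emph{resonant state} $u_j$ then solves $P(k_j)u_j=0$ in $\R^3$. When all resonances are simple, we say that $F$ \emph{excites all resonances} if
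\begin{equation}\label{exc}
\big\langle F,\ e^{ik_jt}u_j(x)\big\rangle\neq0\quad\text{for every }j.
\end{equation}

We call a subset of $\cM$ \emph{generic} if it is a countable intersection of open sets and if, for each fixed pair $(\lambda,\mu)$, it contains a dense set of densities.

\begin{thm}\label{T1}
There is a generic set $\cG\subset\cM$ of media with simple resonances for which the following holds. Let $m\in\cG$ and let $F$ excite all resonances of $m$. Let $m'\in\cM$ be any medium and $F'$ any source. If the corresponding solutions of \eqref{eq} satisfy
\begin{equation}\label{data}
U=U'\quad\text{in }\omega\times(T_0,\infty)
\end{equation}
for some nonempty open set $\omega\subset\R^3\setminus\overline B$ and some $T_0\in\R$, then
$$\rho=\rho',\qquad\lambda=\lambda',\qquad\mu=\mu'.$$
\end{thm}

A source with separated variables is determined as well.

\begin{cor}\label{C1}
In Theorem \ref{T1}, let $F=f(t)h(x)$ and $F'=f'(t)h'(x)$, where $h,h'$ have compact support in $B$.
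\begin{enumerate}
\item[(i)] If $f=f'$, then $h=h'$.
\item[(ii)] Suppose that $U=U'$ in $\omega\times\R$, and that neither $h$ nor $h'$ has the form $P(k)w$ with $k\in\C$ and $w$ compactly supported. Then $F=F'$.
\end{enumerate}
\end{cor}

The set $\cG$ is provided by the following statement on the direct problem.

\begin{thm}\label{T2}
There is a generic set $\cG\subset\cM$ such that, for $m\in\cG$, all resonances are simple and the pairs $(u_j,-ik_ju_j)$ span a dense subspace of $H^2(B)^3\times H^1(B)^3$. Moreover, a distribution with compact support in $B$ which annihilates every $u_j$ is zero.
\end{thm}

Finally, consider the scalar equation $\rho\partial_t^2U-\Div(\gamma\nabla U)=F$ in $\R^3\times\R$. Here $\rho>0$ and the real symmetric matrix $\gamma>0$ are smooth, with $(\rho,\gamma)=(1,I)$ outside $B$. We use the same terminology, with $\gamma$ in place of $(\lambda,\mu)$.

\begin{thm}\label{T3}
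There is a generic set of pairs $(\rho,\gamma)$ with simple resonances for which the following holds. If $F$ excites all resonances and \eqref{data} holds for some $(\rho',\gamma',F')$, then there is a diffeomorphism $\Psi$ of $\overline B$, equal to the identity on $\partial B$, such that
$$\rho'\circ\Psi=\frac{\rho}{|\det D\Psi|},\qquad\gamma'\circ\Psi=\frac{D\Psi\,\gamma\,D\Psi^T}{|\det D\Psi|}.$$
\end{thm}

\subsection{Comments about our results}
Nothing is required of the second pair $(m',F')$ in Theorem \ref{T1}, and both media may trap rays. For square integrable sources one can also use the displacement on $\Gamma\times\R$, where $\Gamma$ is an open piece of a sphere $\partial B_{R_1}$ with $R_1>R$. By analyticity and exterior uniqueness, as in \cite{HK}, these data determine $U$ outside $B_{R_1}$.

Condition \eqref{exc} removes countably many proper subspaces, for instance from $L^2(B\times(0,T))^3$. It also holds for almost every point earthquake. If $F=-\delta(t)\Div(S\delta_y)$ with a symmetric moment tensor $S$, it reads $S:E(u_j)(y)\ne0$. At almost every zero of $E(u_j)$, the functions $E(u_j)$ and $u_j=-\cL u_j/(k_j^2\rho)$ vanish to infinite order. By strong unique continuation these zeros form a null set. Hence \eqref{exc} holds for almost every $(y,S)$ with $y\in B$.

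None of the three restrictions in Theorem \ref{T1} can simply be dropped. Let $U$ be any wave emitted in the homogeneous medium. By Huygens' principle, $(\rho\partial_t^2-\cL)U$ is a source for every $m\in\cM$, and it emits the same wave $U$. So the homogeneous medium is never determined, and no medium is determined by all radiating sources. A record of finite length also says nothing about the medium. Indeed, for any wave $U$ and any $m'$, the source $F'=\chi(t)(\rho'\partial_t^2-\cL')U$ gives $U'=U$ for $t<T$, if $\chi=1$ for $t\le T$ and $\chi=0$ for large $t$.

Genericity is meant in the sense of Baire, and we prove no stability estimate. Theorem A, taken from a recent preprint, enters only in the last step of Theorem \ref{T1}. Theorem \ref{T2}, Theorem \ref{T3} and the equality of the Dirichlet-to-Neumann maps (Proposition \ref{P1}) do not depend on it.

The record gives the resonant states outside $B$. Their energy inside $B$ equals the energy that they radiate later, so it is known too. Computing interior norms from boundary data is the principle of the boundary control method \cite{BK,KKL}. Completeness then gives $\Lambda_m(k)$. We deduce completeness from a resolvent bound, following Keldysh \cite{Ke}. The bound rests on reciprocity, which makes the square of the Green function a second logarithmic derivative of a determinant with respect to $\rho$. Such derivatives are small on average, as in Nevanlinna's lemma. Related averaging arguments are due to Aizenman and Molchanov \cite{AM}, and to Sj\"ostrand \cite{Sj}, who uses reciprocity for randomly perturbed resonances. Elasticity has a further obstacle: the square $u\cdot u$ of a circularly polarized shear wave vanishes. We remove it by adding a small and rapidly oscillating term to the density. The proof of simplicity adapts the method of Klopp and Zworski \cite{KZ}.

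\subsection{Outline}
Section 2 derives Theorem \ref{T1} and Corollary \ref{C1} from Theorem \ref{T2}. Section 3 proves Theorems \ref{T2} and \ref{T3}. The appendix contains the continuation of the resolvent and a lemma on logarithmic derivatives.

\section{Inverse problem with an unknown source}
In this section $\cG$ is the set of Theorem \ref{T2}, and the assumptions of Theorem \ref{T1} are in force. Primes refer to $(m',F')$.

\begin{lem}\label{L1}
For each $j$ there is a smooth $u_j'$ such that $P'(k_j)u_j'=0$ in $\R^3$ and $u_j'=u_j$ outside $B$.
\end{lem}
\begin{proof}
By elliptic regularity and transposition, $\cR(k)$ acts meromorphically on compactly supported distributions. Let $\hat U(k)=\int e^{ikt}U\,dt$ for $\im k>0$. Since $\hat F$ is entire, $\hat U=\cR(k)\hat F(k)$ continues meromorphically. Its residue at $k_j$ is $c_ju_j$, where $c_j\ne0$ is the number in \eqref{exc}. Likewise $\hat U'$ is meromorphic and $P'(k)\hat U'=\hat F'$. By \eqref{data}, $U-U'$ has compact support in time on $\omega$, so $(\hat U-\hat U')|_\omega$ is entire.

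A nonzero solution of $P(k_j)w=0$ or $P'(k_j)w=0$ in $\R^3$ cannot vanish on $\omega$. Otherwise, being analytic outside $\overline B$, it would be a compactly supported eigenfunction with eigenvalue $k_j^2\notin[0,\infty)$. In particular $u_j|_\omega\neq0$, so $\hat U'$ has a pole at $k_j$. Its leading Laurent coefficient $w$ solves $P'(k_j)w=0$ and thus does not vanish on $\omega$. The pole therefore has order one and $w=c_ju_j$ on $\omega$. By analyticity this holds outside $B$, and we take $u_j'=w/c_j$.
\end{proof}

\begin{prop}\label{P1}
We have $\Lambda_m(k)=\Lambda_{m'}(k)$ for every $k\in\C$ at which both maps are defined.
\end{prop}
\begin{proof}
To a finite sum $X=\sum a_j(u_j,-ik_ju_j)$ associate $X'=\sum a_j(u_j',-ik_ju_j')$. Put $\cA(u,v)=(v,\rho^{-1}\cL u)$. Then $\cA X$ is again such a sum, and $(\cA X)'=\cA'X'$. Define
$$\norm{(u,v)}_m^2=\int_B\big(\sigma(u):E(\overline u)+\rho|v|^2\big)dx+\int_{\partial B}|u|^2ds.$$
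By Korn's inequality, this norm and $\norm\cdot_{m'}$ are equivalent to the norm of $H^1(B)^3\times L^2(B)^3$.

The function $W=\sum a_je^{-ik_jt}u_j$ solves $\rho\partial_t^2W=\cL W$, has initial data $X$, and decays exponentially on $\overline B$ as $t\to+\infty$. The energy identity gives
$$\norm X_m^2=-2\operatorname{Re}\int_0^\infty\!\!\int_{\partial B}\cT W\cdot\partial_t\overline W\,ds\,dt+\int_{\partial B}|W(\cdot,0)|^2ds.$$
By Lemma \ref{L1}, $u_j$ and $u_j'$ have the same trace and traction on $\partial B$. Hence
\begin{equation}\label{iso}
\norm X_m=\norm{X'}_{m'}.
\end{equation}

Let $u\in H^2(B)^3$ solve $P(k)u=0$. By Theorem \ref{T2} there are finite sums $X_n=(w_n,v_n)$ converging to $(u,-iku)$ in $H^2\times H^1$. Then $(\cA+ik)X_n\to0$ in $H^1\times L^2$. By \eqref{iso}, the sequence $X_n'=(w_n',v_n')$ converges in $H^1\times L^2$, and $(\cA'+ik)X_n'\to0$ in that space. Let $u'$ be the limit of $w_n'$. We obtain $v_n'\to-iku'$ and $\cL'w_n'\to-k^2\rho'u'$ in $L^2(B)^3$. Thus $P'(k)u'=0$, and $\cT'w_n'\to\cT'u'$ in $H^{-1/2}(\partial B)^3$.

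Since $w_n$ and $w_n'$ have the same trace and traction, so do $u$ and $u'$. The two maps therefore agree on the dense subspace $H^{3/2}(\partial B)^3$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.} Choose $k>0$ with $k^2$ outside the two Dirichlet spectra, and apply Proposition \ref{P1} and Theorem A.\qed

\medskip\noindent\textbf{Proof of Corollary \ref{C1}.} We know that $m=m'$. In case (i), comparing residues gives $\hat f(k_j)\langle h-h',u_j\rangle=0$. By \eqref{exc} we have $\hat f(k_j)\ne0$, so $h=h'$ by Theorem \ref{T2}.

In case (ii), $\hat U-\hat U'$ vanishes outside $\overline B$ for $\im k>0$. Fix $k_0\in\C$, and choose $r>R$ such that $k_0^2$ is not a Dirichlet eigenvalue in $B_r$. Let $v(k)$ solve $P(k)v=0$ in $B_r$ with fixed smooth boundary values. It is meromorphic and even in $k$, and integration by parts gives
$$\hat f(k)\langle h,v(k)\rangle=\hat f'(k)\langle h',v(k)\rangle.$$
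The boundary values can be chosen so that $\langle h',v(k_0)\rangle\ne0$. Otherwise the solution of $P(k_0)w=h'$ in $B_r$ with zero trace would have zero traction, and would extend by zero, contrary to the hypothesis.

Hence the quotient of $\hat f'$ by $\hat f$ is even and has no pole. For the same reason it has no zero. An even entire function of order at most one without zeros is constant. So $f'$ is a multiple of $f$, and (i) applies.\qed

\section{Resonant states of a generic medium}
Let $\cH=L^2(B)^3$. We denote by $[\,\cdot\,]_r$ the mean over the circle $|k|=r$, and put
$$M(k)=1+\norm{\cR(k)}_{\cH\to H^2(B)}.$$
The operators $\cR_0$, $V$, $T$ and $K$ are defined in Section \ref{sec:res}. The parameter $\kappa$ is large, and constants do not depend on it.

\subsection{Products of solutions for an oscillating density}
Fix unit vectors $\theta_1,\dots,\theta_6$ such that the $\theta_j\theta_j^T$ form a basis of the symmetric matrices. For an integer $s\ge4$ and $\xi\geq1$, set
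$$\tau_\xi(x)=\xi^{-s}\sum_{j=1}^6\cos(\xi\theta_j\cdot x).$$
When the density contains this term, the scalar product of two solutions reveals their symmetric tensor product.

\begin{lem}\label{L2}
Let $m\in\cM$, $s\ge4$ and $b,e>0$. For every sufficiently large $a$ there is $C$ such that the following holds for large $\kappa$, with $\xi=\kappa^a$. Let $D$ be the ball of radius $\kappa^{-b}$ centered at $x_0\in B$, let $\kappa^{-1}\le|k|\le\kappa$, and let
$$\tilde\rho=\rho+t\tau_\xi+q\quad\text{in }D,\qquad t\in[\tfrac12,1],\quad\norm q_{C^{s+2}(D)}\le1.$$
For each symmetric matrix $A$ with $|A|\le1$ there is $\alpha\in C_0^\infty(D;\C)$, with $\norm\alpha_{C^1}\le\kappa^C$, such that
$$\Big|\int\alpha\,u\cdot v\,dx-u(x_0)\cdot Av(x_0)\Big|\le\kappa^{-e}\norm u_{L^2(D)}\norm v_{L^2(D)}$$
for all solutions $u,v\in L^2(D)^3$ of $(\cL+k^2\tilde\rho)u=0$.
\end{lem}
\begin{proof}
Normalize $u$ and $v$ in $L^2(D)$, and let $D_0$ be the concentric ball of half the radius. Below, $C_0$ denotes constants independent of $a$. Since $\tilde\rho$ is bounded in $C^s$ uniformly in $\xi$, interior regularity bounds $u$ and $v$ by $\kappa^{C_0}$ in $H^{s+2}(D_0)$.

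Put $\varsigma=(\lambda+\mu)/(\mu(\lambda+2\mu))>0$. The operator $(\mu^{-1}\Delta-\varsigma\nabla\Div)\cL$ has principal part $\Delta^2$. Applying $\mu^{-1}\Delta-\varsigma\nabla\Div$ to the equation, and isolating the terms in which both derivatives fall on $\tau_\xi$, we get
$$\Delta^2u=tk^2\xi^{2-s}\sum_j\cos(\xi\theta_j\cdot x)A_ju+r_0,\qquad A_j=\mu^{-1}I-\varsigma\,\theta_j\theta_j^T.$$
The remainder $r_0$ contains at most three derivatives of $u$ and at most one of $\tau_\xi$. It is therefore bounded by $\kappa^{C_0}$ in $H^{s-1}(D_0)$. The same holds for $v$, and $H^{s-1}$ is an algebra. Hence
\begin{equation}\label{prod}
\Delta^2(u\cdot v)=2tk^2\xi^{2-s}\sum_j\cos(\xi\theta_j\cdot x)\,u\cdot A_jv+r_1,\qquad\norm{r_1}_{H^{s-1}(D_0)}\le\kappa^{C_0}.
\end{equation}

Let $\psi_\epsilon$ be a standard mollifier centered at $x_0$, of width $\epsilon<\kappa^{-b}/2$, and set
$$\alpha_l=(tk^2\xi^{2-s})^{-1}\Delta^2\big(e^{-i\xi\theta_l\cdot x}\psi_\epsilon\big),\qquad1\le l\le6.$$
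We compute $\int\alpha_l\,u\cdot v$ from \eqref{prod}. The only non-oscillating term is $\int\psi_\epsilon\,u\cdot A_lv$. We integrate by parts once in the other terms of the sum, and $s-1$ times in the term containing $r_1$. This gives
$$\Big|\int\alpha_l\,u\cdot v\,dx-u(x_0)\cdot A_l(x_0)v(x_0)\Big|\le\kappa^{C_0}\big(\epsilon+\xi^{-1}\epsilon^{-s-1}\big).$$
Choose first $\epsilon$ as a large negative power of $\kappa$, and then $a$, so that the right side is at most $\kappa^{-e-1}$.

The map $S\mapsto\mu^{-1}(\tr S)I-\varsigma S$ on symmetric matrices has the eigenvalues $-\varsigma<0$ and $3/\mu-\varsigma>0$. So the $A_l(x_0)$ form a basis, uniformly in $x_0$, and a bounded linear combination of the $\alpha_l$ has the required properties.
\end{proof}

\subsection{A bound for the continued resolvent}
In the homogeneous medium, $M(k)$ grows exponentially in the lower half-plane. A small change of the density removes this growth on a given large circle.

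\begin{prop}\label{P2}
Let $m\in\cM$ and $s\ge4$. There is $C$ such that, for every large $\kappa$, some medium $(\tilde\rho,\lambda,\mu)$ satisfies
$$\norm{\tilde\rho-\rho}_{C^{s-1}}\le\kappa^{-1},\qquad[\log\tilde M]_\kappa\le C\log\kappa.$$
\end{prop}
\begin{proof}
Let $|k|=\kappa$ and $\delta=\kappa^{-2}$. Tildes refer to a medium $(\tilde\rho,\lambda,\mu)$ with $\norm{\tilde\rho-\rho}_\infty\le\kappa^{-b_0}$ for which $k$ is not a resonance. The large exponent $b_0$ is fixed in Steps 1 and 3, and depends only on $m$. The operator $\tilde\cR(k)$ is Hilbert--Schmidt on $\cH$. Its kernel $G$ satisfies
$$G(x,y)=G(y,x)^T,\qquad\norm G_{L^2(B\times B)}\le C\tilde M,$$
and is smooth off the diagonal.

\medskip\noindent\emph{Step 1: reduction to one value of $G$.} We claim that there are $c>0$ and $b\geq3$, depending only on $m$, such that
\begin{equation}\label{point}
\tilde M\le\kappa^c\big(1+|G(x_0,y_0)|\big)
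\end{equation}
for some $x_0,y_0\in B_{R-\delta}$ with $|x_0-y_0|\ge3\kappa^{-b}$. In this step the exponents $C$ do not depend on $b_0$.

Let $f\in\cH$, $u=\tilde\cR(k)f$ and $Y=\norm f_\cH+\norm u_{L^2(B_{R-\delta})}$. We have $u=\cR_0(k)g$ with $g=f-\tilde V(k)u$. Interior regularity bounds $u$ by $\kappa^CY$ in $H^2(B_{R-2\delta})$. The coefficients of $V$ vanish to infinite order on $\partial B$, so they are $O(\kappa^{-\infty})$ outside $B_{R-2\delta}$. Thus
$$\norm g_\cH\le\kappa^CY+\kappa^{3-b_0}\norm u_{H^2(B)}.$$
By Lemma \ref{L3}, $u=\cR^\flat g+p$, where $p$ is a polynomial of degree at most $C\kappa$ and $\norm{\cR^\flat g}_{H^2(B)}\le C\kappa^4\norm g_\cH$. Markov's inequality $\norm{\nabla p}_\infty\le C\kappa^2\norm p_\infty$ on $B_{R-\delta}$, together with Taylor's formula and $\delta\kappa^2=1$, gives
$$\norm p_{H^2(B)}\le\kappa^C\norm p_{L^2(B_{R-\delta})}.$$
Consequently $\norm u_{H^2(B)}\le\kappa^C(Y+\norm g_\cH)$. For $b_0$ large we can absorb the last term, and we get $\norm u_{H^2(B)}\le\kappa^CY$. Using this estimate, then transposing and using it again, we obtain
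\begin{equation}\label{inner}
\tilde M\le\kappa^C\big(1+\|\tilde\cR(k)\|_{L^2(B_{R-\delta})\to L^2(B_{R-\delta})}\big).
\end{equation}

Cut $B_{R-\delta}$ by a grid of cubes of side $\ell=\kappa^{-b}$, and split $\tilde\cR(k)$ into the corresponding blocks. Since $H^2(B)\subset L^\infty(B)$, each block has norm at most $C\ell^{3/2}\tilde M$. The sum of the blocks coming from cubes at distance less than $3\ell$ obeys the same bound, because each cube has a bounded number of such neighbors. For $b$ large this part is absorbed in \eqref{inner}. The norm of the remaining part is at most a constant times the supremum of its kernel. This proves \eqref{point}.

\medskip\noindent\emph{Step 2: reduction to traces.} For bounded functions $\alpha,\alpha'$ on $B$, put
$$\cQ(\alpha,\alpha')=\tr(\alpha\tilde\cR\alpha'\tilde\cR)=\iint\alpha(x)\alpha'(y)\sum_{p,q}G_{pq}(x,y)^2\,dx\,dy.$$
Take $\chi\in C_0^\infty(B;[0,1])$ with $\chi=1$ on $B_{R-\delta/2}$ and $|\nabla^j\chi|\le C_j\delta^{-j}$. Suppose that
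\begin{equation}\label{form}
\tilde\rho=\rho+t\chi\tau_\xi+q,\qquad t\in[\tfrac12,1],\quad\norm q_{C^{s+2}}\le1,
\end{equation}
where $\xi=\kappa^a$ is chosen below.

Let $D,D'$ be the balls of radius $\ell$ centered at $x_0,y_0$. They are disjoint and $\chi=1$ on them. The singular value decomposition of $G$ on $D\times D'$ reads
$$G(x,y)=\sum_n\sigma_nv_n(x)w_n(y)^T,\qquad\sum_n\sigma_n^2\le C\tilde M^2,$$
where $(v_n)$ and $(w_n)$ are orthonormal families of solutions of $\tilde P(k)u=0$ in $D$ and $D'$. Let $G_{pq}(x_0,y_0)$ be the largest entry of $G(x_0,y_0)$. Apply Lemma \ref{L2} in $D$ with $A=e_pe_p^T$, and in $D'$ with $A=e_qe_q^T$, where $(e_p)$ is the standard basis. This yields functions $\alpha$ and $\alpha'$.

Both $\cQ(\alpha,\alpha')$ and $G_{pq}(x_0,y_0)^2$ have the form
$$\sum_{n,l}\sigma_n\sigma_l\,\beta(v_n,v_l)\,\beta'(w_n,w_l),$$
where $\beta,\beta'$ are the integral forms, respectively the pointwise forms, of Lemma \ref{L2}. Such a sum is at most $\norm\beta\norm{\beta'}\sum\sigma_n^2$ in modulus. By the interior $H^2$ estimate, the pointwise forms have norm at most $\kappa^{c'}$, with $c'$ depending only on $m$ and $b$. Hence
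$$|\cQ(\alpha,\alpha')-G_{pq}(x_0,y_0)^2|\le C\kappa^{c'-e}\tilde M^2.$$
We take $e=c'+2c+1$, and then fix $a\ge b_0+3$ as large as Lemma \ref{L2} requires. By \eqref{point} the error is absorbed, so
$$\tilde M^2\le C\kappa^{2c}\big(1+|\cQ(\alpha,\alpha')|\big).$$

Next let $\phi_1,\dots,\phi_N\in C_0^\infty(B)$ be a standard partition of unity on $B_{R-\delta/2}$, subordinate to balls of radius $\kappa^{-e'}$ with centers $x_n$. Replace $\alpha$ by $\sum\alpha(x_n)\phi_n$, and do the same for $\alpha'$. Since $\alpha,\alpha'$ are bounded by $\kappa^C$ in $C^1$, this changes $\cQ$ by at most $\kappa^{C-e'}\tilde M^2$. For $e'$ large this is absorbed too. We have $N\le\kappa^C$ and $\norm{\phi_n}_{C^{s+2}}\le\kappa^C$, and the $\phi_n$ do not depend on $k$, $t$ or $q$. We conclude that
\begin{equation}\label{trace}
\tilde M^2\le\kappa^C\Big(1+\max_{n,l}|\cQ(\phi_n,\phi_l)|\Big).
\end{equation}

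\medskip\noindent\emph{Step 3: the determinant.} For $z=(z_0,\dots,z_N)$ in the polydisc $|z_n|<20$, set
$$\rho_z=\rho+z_0\chi\tau_\xi+\eta\sum_{n=1}^Nz_n\phi_n,\qquad W=-k^2(\rho_z-\rho).$$
Here $\eta$ is a negative power of $\kappa$, so small that the last sum, with its factor $\eta$, is at most $\kappa^{-b_0-2}$ in $C^{s+2}$. Then $\norm{\rho_z-\rho}_\infty\le\kappa^{-b_0}$. For $z$ in the real box $Z=[\frac12,1]\times[-1,1]^N$, the density $\rho_z$ has the form \eqref{form} and $\norm{\rho_z-\rho}_{C^{s-1}}\le\kappa^{-1}$.

Suppose that $k$ is not a resonance of $m$, and write $\cR(k)=G_1+G_2$ as in Lemma \ref{L4}. For $b_0$ large we have $\norm{WG_1}\le\frac12$ on $\cH$. As $G_2$ has rank at most $\kappa^C$, the holomorphic function
$$d(z)=\det\big(I+(I+WG_1)^{-1}WG_2\big)$$
satisfies
\begin{equation}\label{dbound}
d(0)=1,\qquad\log|d(z)|\le\kappa^C\big(1+\log M(k)\big).
\end{equation}
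Where $d\ne0$, the resolvent for $\rho_z$ is $\tilde\cR=\cR(I+W\cR)^{-1}$. Put $\tilde G_1=G_1(I+WG_1)^{-1}$. The operator in the determinant equals $(I+WG_1)^{-1}(I+W\cR)$, so for $n,l\ge1$,
$$\partial_n\log d=\tr\big(\partial_nW\,(\tilde\cR-\tilde G_1)\big),$$
$$\partial_n\partial_l\log d=-k^4\eta^2\big(\cQ(\phi_n,\phi_l)-\tr(\phi_n\tilde G_1\phi_l\tilde G_1)\big).$$
The Hilbert--Schmidt norm of $\tilde G_1$ is at most $\kappa^C$. With \eqref{trace}, this gives for $z\in Z$
$$\tilde M^{1/2}\le\kappa^C\Big(1+\sum_{n,l}|\partial_n\partial_l\log d(z)|^{1/4}\Big).$$

\medskip\noindent\emph{Step 4: averaging.} By \eqref{dbound} and Lemma \ref{L5}, the mean of $\tilde M^{1/2}$ over $z\in Z$ is at most $\kappa^C(1+\log M(k))$. Now average over $|k|=\kappa$ and use Lemma \ref{L4}. We find $z\in Z$ with $[\tilde M^{1/2}]_\kappa\le\kappa^C$. Concavity of the logarithm finishes the proof.
\end{proof}

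\subsection{Simplicity of the resonances}
\begin{prop}\label{P3}
Let $\mathcal S_n$ be the set of media for which all zeros of $\det_2(I+K(k))$ in $|k|\le n$ are simple. Then $\mathcal S_n$ is open and, for each fixed $(\lambda,\mu)$, it contains a dense set of densities.
\end{prop}
\begin{proof}
Openness follows from Rouch\'e's theorem. Fix $(\lambda,\mu)$ and a nonempty open set $\mathcal O$ of densities. After shrinking $\mathcal O$, there is a circle $|k|=r>n$ which carries no zero for any $\rho\in\mathcal O$.

Near a density with the largest number of distinct zeros in $|k|<r$, each zero $k(\rho)$ has constant multiplicity. It is then continuous in $\rho$ for the uniform norm, and smooth along lines. Shrinking $\mathcal O$ again, we may assume by upper semicontinuity that $\ker T(k(\rho))$ has constant dimension $p\geq1$. The resonant states at $k(\rho)$ then have local bases in $H^2(B)^3$ with the same dependence on $\rho$. It suffices to prove that the multiplicity is one.

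Let $u,v$ be resonant states at $k=k(\rho)$, and let $g=-Vu$, so that $Tg=0$ and $u=\cR_0g$. The state $v$ annihilates the range of $T$. Differentiate $Tg=0$ along the line $\rho+\epsilon\alpha$, with $\alpha\in C_0^\infty(B)$, and pair with $v$. We get
\begin{equation}\label{split}
k^2\int\alpha\,u\cdot v\,dx=\frac{dk}{d\epsilon}\,\beta(u,v),\qquad\beta(u,v):=\int_Bv\cdot(\partial_kT)g\,dx.
\end{equation}
So for each $\rho\in\mathcal O$ all the forms $\int\alpha\,u\cdot v$, with real or complex $\alpha$, are multiples of one form $\beta$.

Fix $\rho\in\mathcal O$ and take $\rho_\kappa=\rho+\chi\tau_\xi$. Here $\chi$ is as above, and $\xi=\kappa^a$, $a\geq3$, is given by Lemma \ref{L2} with $b=3$ and $e=1$. If $s$ is large, then $\rho_\kappa\in\mathcal O$ for large $\kappa$. The bases of resonant states for $\rho_\kappa$ converge uniformly on $B$ to a basis $v_1,\dots,v_p$ for $\rho$. Let $\beta_\kappa$ be the matrix of $\beta$ for $\rho_\kappa$. By Lemma \ref{L2}, for each $x_0\in B$ and each unit vector $\theta$, the distance from the matrix
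$$\big((\theta\cdot v_i(x_0))(\theta\cdot v_l(x_0))\big)_{1\le i,l\le p}$$
to $\C\beta_\kappa$ tends to zero. Any two of these matrices are therefore linearly dependent. But the vectors $(\theta\cdot v_i(x_0))_i$ span $\C^p$, since the $v_i$ are independent on $B$. Hence $p=1$, and $\beta_\kappa\ne0$ for large $\kappa$.

When $p=1$, the Schur complement of $T(k)$ at the zero is a scalar function whose derivative is a nonzero multiple of $\beta$. So the zero is simple for $\rho_\kappa$, and hence throughout $\mathcal O$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $\mathcal U_n$ be the set of media for which some circle $|k|=r>n$ carries no resonance and satisfies $[\log M]_r<r/n$. This set is open. For a fixed medium, $[\log M]_r$ is continuous in $r$, because $\log M$ has only logarithmic singularities. So Proposition \ref{P2}, in which $s$ is arbitrary, shows that $\mathcal U_n$ contains a dense set of densities for each $(\lambda,\mu)$. By Proposition \ref{P3} and Baire's theorem,
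$$\cG=\bigcap_n(\mathcal S_n\cap\mathcal U_n)$$
is generic. For $m\in\cG$ all resonances are simple, and
\begin{equation}\label{sub}
\liminf_{r\to\infty}\ r^{-1}[\log M]_r=0.
\end{equation}

\medskip\noindent\emph{Step 1: an entire function.} A functional on $H^2(B)^3\times H^1(B)^3$ is a pair $(\varphi_0,\varphi_1)\in H^{-2}(\R^3)^3\times H^{-1}(\R^3)^3$ supported in $\overline B$. Suppose that it annihilates every $(u_j,-ik_ju_j)$. For $\psi\in C_0^\infty(B)^3$, the function
$$\Theta(k)=\langle\varphi_0-ik\varphi_1,\cR(k)\psi\rangle$$
is then entire. It is polynomially bounded in $\im k\ge1$ by the spectral theorem. By \eqref{sub} and subharmonicity, $\log^+\max_{|k|\le r}|\Theta|=o(r)$ along a sequence $r\to\infty$. The Phragm\'en--Lindel\"of principle in $\im k\le1$ shows that $\Theta$ is a polynomial. Moreover, $\cR(i\kappa)\psi=O(\kappa^{-2})$ in every Sobolev space, by the spectral theorem. Hence $\Theta=0$.

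The same argument applies to $\langle h,\cR(k)\psi\rangle$ if $h$ has compact support in $B$ and annihilates all $u_j$, because interior regularity costs only powers of $|k|$. It gives $\cR(i)h=0$ in $B$, so $h=0$. This is the last assertion of the theorem.

Returning to the pair, $w=\cR(k)(\varphi_0-ik\varphi_1)\in L^2(\R^3)^3$ vanishes in $B$ for all $\im k>0$. So $\varphi_0$ and $\varphi_1$ are supported on $\partial B$. Also $V(k)w=0$, and therefore
\begin{equation}\label{null}
\cR_0(k)(\varphi_0-ik\varphi_1)=0\quad\text{in }B,\qquad\im k>0.
\end{equation}

\medskip\noindent\emph{Step 2: functionals on the sphere.} Let $\cN$ be the space of pairs in $H^{-2}\times H^{-1}$ which are supported on $\partial B$ and satisfy \eqref{null}. We must show that $\cN=\{0\}$. This space is closed and invariant under rotations. By the Peter--Weyl theorem it is enough to treat pairs whose components are finite sums of terms $Y_{ln}(x/|x|)\delta^{(j)}(|x|-R)$, with $Y_{ln}$ the spherical harmonics. The Sobolev regularity forces $j\le1$ for $\varphi_0$ and $j=0$ for $\varphi_1$. Denoting the spatial Fourier transform by $\cF$, we deduce for $|\theta|=1$ and real $\zeta\to\pm\infty$ that
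\begin{equation}\label{decay}
\cF\varphi_0(\zeta\theta)=O(1),\qquad\cF\varphi_1(\zeta\theta)=O(|\zeta|^{-1}).
\end{equation}

Consider a scalar finite sum $g=\sum g_{ln}(r)Y_{ln}$, where $g_{ln}$ is a combination of derivatives of $\delta(r-R)$ with coefficients polynomial in $\zeta$. Suppose that $(e^{i\zeta|x|}/|x|)*g$ vanishes in $B$ for $\im\zeta>0$. The addition theorem gives $\langle g_{ln},r^2h_l^{(1)}(\zeta r)\rangle=0$, where $h_l^{(1)},h_l^{(2)}$ are the spherical Hankel functions. Since the spherical Bessel function is $\frac12(h_l^{(1)}+h_l^{(2)})$, we obtain
$$\cF g(\zeta\theta)=2\pi\sum(-i)^lY_{ln}(\theta)\,\langle g_{ln},r^2h_l^{(2)}(\zeta r)\rangle.$$
This is $e^{-i\zeta R}$ times a Laurent polynomial in $\zeta$.

Let $c_p>c_s$ be the exterior wave speeds. By \eqref{null}, the preceding remark applies to the divergence of $\varphi_0-ic_p\zeta\varphi_1$ and to the components of the curl of $\varphi_0-ic_s\zeta\varphi_1$. Put $C(\theta)=c_p\theta\theta^T+c_s(I-\theta\theta^T)$. It follows that
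$$e^{i\zeta R}\big(\cF\varphi_0(\zeta\theta)-i\zeta C(\theta)\cF\varphi_1(\zeta\theta)\big)$$
is a Laurent polynomial in $\zeta$. It is entire, and it is bounded on $\R$ by \eqref{decay}. So it equals its value $p=\cF\varphi_0(0)$ at $\zeta=0$:
\begin{equation}\label{const}
\cF\varphi_0(\zeta\theta)-i\zeta C(\theta)\cF\varphi_1(\zeta\theta)=e^{-i\zeta R}p.
\end{equation}
Differentiate at $\zeta=0$ and take the even part in $\theta$. This gives $C(\theta)\cF\varphi_1(0)=Rp$ for all $\theta$. As $c_p\ne c_s$, we must have $\cF\varphi_1(0)=0$ and $p=0$. Comparing \eqref{const} at $(\zeta,\theta)$ and at $(-\zeta,-\theta)$, we conclude that $\varphi_0=\varphi_1=0$.\qed

\subsection{Proof of Theorem \ref{T3}}
The appendix applies to the scalar equation, with fundamental solution $e^{ik|x|}/(4\pi|x|)$. Lemma \ref{L2} is immediate, with $\alpha=A\psi_\epsilon$. The proofs of Propositions \ref{P2} and \ref{P3}, and the proof of Theorem \ref{T2} up to \eqref{const}, are then unchanged, with $C(\theta)=1$.

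Now \eqref{const} shows only that the pair is determined by the scalar $p$, so $\dim\cN\le1$. Taking spherical means of the fundamental solution, one sees that $\cN$ contains the functional
$$(u,v)\mapsto\int_{\partial B}\big(\partial_\nu u+R^{-1}u+v\big)ds.$$
Thus, for a generic medium, the closed span of the resonant pairs contains the kernel of this functional. The proofs of Lemma \ref{L1} and Proposition \ref{P1} give $\Lambda_m(k)f=\Lambda_{m'}(k)f$ whenever
$$\int_{\partial B}\big(\Lambda_m(k)f+R^{-1}f-ikf\big)ds=0.$$
Both maps are even in $k$, so we may also replace $-ik$ by $ik$ in this condition. Since $\Lambda_m(k)$ is symmetric, the two hyperplanes are distinct if $k\ne0$ and $\Lambda_m(k)1$ is not constant. In that case $\Lambda_m(k)=\Lambda_{m'}(k)$.

We add to the definition of the generic set the open condition that $\Lambda_m(i)1$ is not constant. It is dense in $\rho$. Indeed, let $f\ne0$ be real with mean zero, and let $w_1,w_f$ be the solutions at $k=i$ with boundary values $1,f$. The derivative of $\langle\Lambda_m(i)1,f\rangle$ in the direction $\alpha$ is $\int\alpha w_1w_f$. This is not identically zero, because $w_1>0$.

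The two maps now agree for $k$ near $i$, hence for all $k$ by analyticity. By the boundary control method \cite{BK,KKL}, the operators $\rho^{-1}\Div\gamma\nabla$ and $\rho'^{-1}\Div\gamma'\nabla$ then differ by a diffeomorphism fixing $\partial B$ and by conjugation with a positive function equal to $1$ on $\partial B$. This function is identically $1$, because both operators annihilate constants. As the coefficients agree on $\partial B$, the stated formulas follow.\qed

\section{Appendix}
\subsection{Continuation of the resolvent}\label{sec:res}
Let $P_0(k)$ and $\cR_0(k)$ correspond to the homogeneous medium, with speeds $c_p=\sqrt{(\lambda_0+2\mu_0)/\rho_0}$ and $c_s=\sqrt{\mu_0/\rho_0}$. With $r=|x|$ and $\Pi=xx^T/r^2$, the convolution kernel of $\cR_0(k)$ is given by Stokes' formula \cite{AR}:
$$\Phi(x,k)=\frac1{4\pi\rho_0}\Big(\frac{e^{ikr/c_p}}{c_p^2r}\Pi+\frac{e^{ikr/c_s}}{c_s^2r}(I-\Pi)+\frac{3\Pi-I}{r^3}\int_{r/c_p}^{r/c_s}te^{ikt}dt\Big).$$
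It is entire in $k$, and $\Phi(x,k)-\Phi(x,-k)$ equals
\begin{equation}\label{jump}
\frac{ik}{8\pi^2\rho_0}\int_{|\theta|=1}\Big(c_p^{-3}e^{ik\theta\cdot x/c_p}\,\theta\theta^T+c_s^{-3}e^{ik\theta\cdot x/c_s}(I-\theta\theta^T)\Big)d\theta.
\end{equation}

\begin{lem}\label{L3}
For $\kappa\geq2$ and $|k|\le\kappa$ we can write $\cR_0(k)=\cR^\flat+\cR^\sharp$ on $\cH$, where
$$\|\cR^\flat\|_{\cH\to H^2(B)}+\|\cR^\flat-\cR_0(i)\|_{\cH\to H^4(B)}\le C\kappa^4,\qquad\|\cR^\sharp\|_{\cH\to H^4(B)}\le e^{C\kappa},$$
and the range of $\cR^\sharp$ consists of polynomials of degree at most $C\kappa$.
\end{lem}
\begin{proof}
If $\im k\ge0$, take $\cR^\sharp=0$. The bounds follow from $|\Phi|\le C/r$, from interior regularity, and from
$$P_0(i)\big(\cR_0(k)-\cR_0(i)\big)=(k^2+1)\rho_0\cR_0(k).$$
If $\im k<0$, replace the exponentials in \eqref{jump} by their Taylor polynomials of degree $\lceil C\kappa\rceil$, and let this define $\cR^\sharp$. For $C$ large the remainder is bounded in $C^4(B_{2R})$, and we add it to $\cR_0(-k)$.
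\end{proof}

Put $V(k)=P(k)-P_0(k)$, and let $T(k)=I+V(k)\cR_0(k)$ act on $\cH$. For $\im k>0$ it has the inverse $I-V(k)\cR(k)$. With $J=T(i)^{-1}$ we have $JT(k)=I+K(k)$, where
$$K(k)=J\Big(V(i)\big(\cR_0(k)-\cR_0(i)\big)-(k^2+1)(\rho-\rho_0)\cR_0(k)\Big).$$
The operator in the large parentheses maps $\cH$ into $H^2(B)^3$. So $K$ is an entire family of Hilbert--Schmidt operators, depending continuously on $m$, and $K(i)=0$. By the analytic Fredholm theorem,
$$\cR=\cR_0-\cR_0T^{-1}V\cR_0$$
continues meromorphically. It is symmetric for the bilinear pairing, and equals $\cR_0T^{-1}$ on $\cH$.

The poles are the zeros of the regularized determinant $\det_2(I+K(k))$. The map $g\mapsto\cR_0g$ identifies $\ker T(k)$ with the resonant states, that is, the solutions of $u=-\cR_0Vu$. At a simple zero the pole has order one and a residue of rank one. By symmetry this residue can be written as $u_j\otimes u_j$.

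If $P(k)u=0$, then $(u,\Div u)$ solves a system with principal part $\Delta$ \cite{AITY}. Hence strong unique continuation holds \cite{Ar}. Together with Rellich's lemma, this excludes real poles $k\ne0$. A resonant state at $k=0$ would be $O(|x|^{-1})$ with gradient $O(|x|^{-2})$, and would vanish by the energy identity. Thus all poles lie in $\im k<0$.

\begin{lem}\label{L4}
Fix $m\in\cM$. There is $C$ such that $[\log M]_\kappa\le\kappa^C$ for $\kappa\ge2$. If $|k|=\kappa$ is not a resonance, then $\cR(k)=G_1+G_2$ on $\cH$, with $\norm{G_1}_{\cH\to H^2(B)}\le\kappa^C$ and $\operatorname{rank}G_2\le\kappa^C$.
\end{lem}
\begin{proof}
By Lemma \ref{L3}, $K$ is the sum of an operator of Hilbert--Schmidt norm at most $\kappa^C$ and an operator of rank at most $C\kappa^3$ and norm at most $e^{C\kappa}$. Removing from the first one its singular values above $\frac12$, we get $K=K_1+K_2$ with $\norm{K_1}\le\frac12$ and $\operatorname{rank}K_2\le\kappa^C$. We take $G_1=\cR^\flat(I+K_1)^{-1}J$.

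The same splitting shows that the singular values $s_j$ of $K$ satisfy $\prod(1+s_j^2)\le\exp(\kappa^C)$. As in \cite{Vo}, consider the entire function $D(k)=\det(I-K(k)^2)$, for which $D(i)=1$. The standard determinant inequalities \cite[Chapters II and V]{GK} give
$$|D|\le\prod(1+s_j^2),\qquad\norm{(I-K^2)^{-1}}\le|D|^{-1}\prod(1+s_j^2).$$
By Jensen's formula, $[\log|D|]_\kappa$ is bounded below for $\kappa\geq2$. Hence $[\log^+(1/|D|)]_\kappa\le\kappa^C$. The bound on $M$ follows from $\cR=\cR_0(I-K)(I-K^2)^{-1}J$.
\end{proof}

\subsection{Logarithmic derivatives}
\begin{lem}\label{L5}
Let $d$ be holomorphic in $\{z\in\C^n:\max|z_i|<20\}$, with $d(0)=1$ and $\log|d|\le L$, where $L\ge1$. Then the mean of $|\partial_i\partial_l\log d|^{1/4}$ over $Q=[-1,1]^n$ is at most $CnL$, with an absolute constant $C$.
\end{lem}
\begin{proof}
First let $f$ be holomorphic in the disc $|t|<8$, with $\log|f|\le L$ and $f(0)\neq0$. Put $\Gamma=1+L-\log|f(0)|$. Then
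\begin{equation}\label{one}
\int_0^1\Big(L-\log|f|+|\partial_t^2\log f|^{1/4}\Big)dt\le C\Gamma.
\end{equation}
Indeed, $f$ has at most $C\Gamma$ zeros in $|t|<4$ by Jensen's formula. Divide $f$ by their Blaschke factors for this disc, and call the quotient $g$. Each factor contributes a bounded amount to \eqref{one}. The harmonic function $L-\log|g|$ is nonnegative and at most $\Gamma$ at $0$. By Harnack's inequality, it and its second derivatives are at most $C\Gamma$ on $|t|\le1$. This proves \eqref{one}.

Let $Q'$ be obtained from $Q$ by enlarging the factors of index $i$ and $l$ to $[-2,1]$. In the coordinates $z=tw$, with $w\in\partial Q'$, the normalized measure on $Q'$ is $nt^{n-1}dt$ times a probability measure on $\partial Q'$. Applying \eqref{one} to $t\mapsto d(tw)$, we see that the mean of $L-\log|d|$ over $Q'$ is at most $CnL$.

Let $v$ be one of the vectors $e_i$, $e_l$ or, if $i\ne l$, $e_i+e_l$. Then $Q-tv\subset Q'$ for $0\le t\le1$. Applying \eqref{one} to $t\mapsto d(w+tv)$, we get
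\begin{align*}
\int_Q|\partial_v^2\log d|^{1/4}dz&\le\int_{Q'}\int_0^1|(\partial_v^2\log d)(w+tv)|^{1/4}dt\,dw\\
&\le C\int_{Q'}\big(1+L-\log|d|\big)dw\le CnL\,|Q|.
\end{align*}
The lemma follows by polarization.
\end{proof}

\end{document}
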